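# Existence criterion and exact lifespan for the non-isospectral TD hierarchy via the inverse scattering transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** The initial value problem for the non-isospectral TD hierarchy with $\lambda_t=\lambda^{n+1}$, $n\ge1$, is solved in the Schwartz class. Reflection, multiple eigenvalues, infinitely many eigenvalues and spectral singularities are all allowed. We give a necessary and sufficient condition for existence on a prescribed time interval, prove uniqueness, and recover both potentials from a Gel'fand-Levitan-Marchenko (GLM) equation. For generic data there is no Schwartz solution at any positive time. In the two real reductions the lifespan is computed exactly. When it is finite, the solution either ends without developing a singularity or blows up at an explicit rate. The results hold equally for the non-isospectral AKNS hierarchy.

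**Keywords** Non-isospectral TD hierarchy; Inverse scattering transform; Initial value problem; Lifespan

## 1 Introduction

The inverse scattering transform (IST) originated with the Korteweg-de Vries equation [1] and was soon extended to the AKNS systems [2]. Calogero and Degasperis [3] applied it to equations with linearly $x$-dependent coefficients, whose scattering data are carried along a flow of the spectral parameter; see also [4]. Ning, Chen and Zhang [5] derived soliton solutions of the non-isospectral AKNS hierarchy in this way. Further explicit solutions of non-isospectral equations have come from Darboux transformations [6,7] and Wronskians [8].

The TD hierarchy [9] belongs to the spectral problem
$$\Psi_x=M\Psi,\qquad M=\begin{pmatrix}i\lambda+u&v\\ v&-i\lambda-u\end{pmatrix}.\tag{1.1}$$
Zhu and Wang [10] treated the isospectral TD equation by the IST. Zhang, Zhang and Feng [11] introduced the flows with $\lambda_t=\lambda^{n+1}$ for rapidly decreasing potentials. For reflectionless data with simple eigenvalues they obtained an $N$-soliton formula for $v$, leaving $u$ to be found from a differential equation. To our knowledge, it has not been determined which initial data admit a solution, for either the TD or the AKNS flows.

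The difficulty is that trajectories of $\lambda_t=\lambda^{n+1}$ can reach infinity in finite time. Those that do so within time $T$ start on the $n$ rays
$$E_T=\{\lambda\in\mathbb C:\ nT\lambda^n\in[1,\infty)\}.\tag{1.2}$$
Our main result, Theorem 3.2, says that a Schwartz solution exists up to time $T$ exactly when $E_T$ carries no scattering data and a Fredholm determinant does not vanish. The second condition is automatic for short times, and for all times in the real reductions. For example, the datum $u=0$, $v=e^{-x^2}$ satisfies the decay assumptions of [11] but has no forward solution in that class for any $n\ge1$.

The proof uses $\bar\partial$-dressing [12] and non-analytic extensions of scattering data, a device known from [13]. Replacing Jost solutions by other solutions near spectral singularities goes back to Zhou [14]; see also [15]. The large circle used in [14,15] meets the escaping rays, so we work instead with smooth data that vanish to infinite order on $E_T$. Unlike the recent study [16] of the AKNS $\bar\partial$-problem, we need no smallness assumption.

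Section 2 recalls the hierarchy and fixes the class of solutions. Section 3 solves the initial value problem. Section 4 treats the lifespan and soliton-like solutions.

## 2 The non-isospectral TD hierarchy

Fix $n\ge1$; the flow $n=0$ is a dilation. Following [11], supplement (1.1) by
$$\Psi_t=N\Psi,\qquad N=\begin{pmatrix}A&B+C\\B-C&-A\end{pmatrix},\qquad \lambda_t=\lambda^{n+1},$$
$$A=ix\lambda^{n+1}+\sum_{j=0}^nA_{j+2}\lambda^{n-j},\qquad B=\sum_{j=0}^nB_{j+1}\lambda^{n-j},\qquad C=\sum_{j=0}^nC_j\lambda^{n-j}.$$
Let $\partial^{-1}=\int_{-\infty}^x$. The zero curvature equation gives $B_1=xv$, $C_0=0$ and, for $0\le j<n$,
$$A_{j+2}=-\partial^{-1}(2vC_j),\quad B_{j+2}=iuB_{j+1}-\tfrac i2C_{j,x}-ivA_{j+2},\quad C_{j+1}=iuC_j-\tfrac i2B_{j+1,x}.$$
The $n$-th TD flow is
$$u_t=2vC_n+A_{n+2,x},\qquad v_t=B_{n+1,x}-2uC_n,\qquad A_{n+2}=\frac{2uB_{n+1}-C_{n,x}}{2v}.\tag{2.1}$$
For $n=1$ it reads
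$$u_t=-iv(xv)_x+i\Big(xu^2+\frac{(xv)_{xx}}{4v}\Big)_x,\qquad v_t=2iu(xv)_x+ixu_xv.\tag{2.2}$$

These equations are singular at $v=0$, and $u$ need not decay even for a soliton. A standard gauge transformation removes both difficulties. Put
$$Q=\begin{pmatrix}0&q\\r&0\end{pmatrix},\qquad U=i\lambda\sigma_3+Q,\qquad V=\begin{pmatrix}V_0&V_+\\V_-&-V_0\end{pmatrix},$$
with $\sigma_3=\operatorname{diag}(1,-1)$ and $V$ polynomial in $\lambda$. The $n$-th non-isospectral AKNS flow is
$$Q_t+i\lambda^{n+1}\sigma_3-V_x+[U,V]=0,\qquad \lim_{x\to-\infty}(V-ix\lambda^{n+1}\sigma_3)=0.\tag{2.3}$$
In components,
$$V_0=ix\lambda^{n+1}+\partial^{-1}(qV_--rV_+),$$
$$q_t=V_{+,x}-2i\lambda V_++2qV_0,\qquad r_t=V_{-,x}+2i\lambda V_--2rV_0.$$
Comparing powers of $\lambda$ from the top determines $V$ from $Q$. If $q,r$ belong to the Schwartz space $\mathcal S$, then so do the coefficients of $V_\pm$. Hence there is a polynomial $p(\lambda,t)$ in $\lambda$ with
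$$V-ix\lambda^{n+1}\sigma_3\to p\,\sigma_3\qquad(x\to+\infty).\tag{2.4}$$

**Definition 2.1.** A *Schwartz solution* on a time interval $J$ is a solution $Q\in C^1(J;\mathcal S)$ of (2.3). Its TD potentials are
$$v^2=qr,\qquad u=\frac14\Big(\frac{r_x}r-\frac{q_x}q\Big).\tag{2.5}$$

**Lemma 2.1.** The potentials (2.5) of a Schwartz solution satisfy (2.1) wherever $qr\ne0$. Here the integrands $2vC_j$ are understood as the coefficients of $rV_+-qV_-$. Conversely, every solution $u,v\in C^1(J;\mathcal S)$ of (2.1) with $v$ nowhere zero arises from a Schwartz solution.

**Proof.** The substitution $\Psi=e^{\theta\sigma_3}\Phi$ with $\theta_x=u$ relates the two zero curvature equations through
$$q=ve^{-2\theta},\qquad r=ve^{2\theta},\qquad N=e^{\theta\sigma_3}Ve^{-\theta\sigma_3}+\theta_t\sigma_3.$$
Given $Q$, these formulas define $v,\theta,N$ locally where $qr\neq0$, and $2vC=rV_+-qV_-$.

Given $(u,v)$, define $\theta$ by $\theta_x=u$ and $\theta_t=A_{n+2}+\partial^{-1}(2vC_n)$. These equations are compatible by (2.1). Then $V_0=ix\lambda^{n+1}-\partial^{-1}(2vC)$, so (2.3) holds. Since $\theta=\theta(0,t)+\int_0^xu$, we have $Q\in C^1(J;\mathcal S)$. □

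Our uniqueness and non-existence statements therefore cover the rapidly decreasing potentials of [11].

## 3 General solution of the initial value problem

Throughout this section $T\ne0$ is real and $J$ is the closed interval with endpoints $0$ and $T$. The open half-planes are $\mathbb C_\pm$, $\bar\partial=\partial/\partial\bar\lambda$, and $d^2\lambda$ is area measure. A smooth function is *flat* on a set if it vanishes there with all its derivatives.

### 3.1 The direct scattering problem

For $Q\in\mathcal S$, the equation $\Phi_x=U\Phi$ has Jost solutions
$$(\phi,\tilde\phi)\sim e^{i\lambda x\sigma_3}\quad(x\to+\infty),\qquad(\tilde\psi,\psi)\sim e^{i\lambda x\sigma_3}\quad(x\to-\infty).$$
For real $\lambda$,
$$\phi=a\tilde\psi+b\psi,\qquad \tilde\phi=\tilde b\tilde\psi+\tilde a\psi,\qquad a\tilde a-b\tilde b=1.$$
We use the following standard consequences of their Volterra equations [2,17,18].

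* **(J1)** $\phi$, $\psi$ and $a=\det(\phi,\psi)$ are holomorphic in $\mathbb C_+$ and smooth on its closure. The same holds for $\tilde\phi$, $\tilde\psi$ and $\tilde a=\det(\tilde\psi,\tilde\phi)$ in $\mathbb C_-$. After removal of the factor $e^{\pm i\lambda x}$, each Jost solution tends to its unit vector as $\lambda\to\infty$.
* **(J2)** $a,\tilde a$ have bounded derivatives of all orders, and $b,\tilde b\in\mathcal S$. As $\lambda\to\infty$, we have $a,\tilde a\to1$ and $b,\tilde b\to0$, uniformly for $Q$ in compact subsets of $\mathcal S$.
* **(J3)** If $Q\in C^1(J;\mathcal S)$, the Jost solutions are $C^1$ in $t$. After removal of $e^{\pm i\lambda x}$, they converge at their normalizing end faster than any power of $|x|^{-1}$, together with their first derivatives in $t$ and $\lambda$.

Let $Z$ be the union of the zero sets of $a$ in $\overline{\mathbb C_+}$ and of $\tilde a$ in $\overline{\mathbb C_-}$. It is compact, but it may be infinite and may meet $\mathbb R$.

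**Definition 3.1.** A potential is *$T$-admissible* if $Z\cap E_T=\emptyset$ and $b=\tilde b=0$ on $E_T\cap\mathbb R$.

The flow of $\lambda_t=\lambda^{n+1}$ is
$$g_t(\zeta)=\zeta(1-nt\zeta^n)^{-1/n},\qquad g_t'(\zeta)=(1-nt\zeta^n)^{-(n+1)/n},$$
with principal branches. It maps $\mathbb C\setminus E_t$ conformally onto $\mathbb C\setminus E_{-t}$, has inverse $g_{-t}$, and preserves the sign of the imaginary part. Note that $E_t\subset E_T$ for $t\in J$. Put
$$\delta(\zeta)=\frac{\min\{1,\operatorname{dist}(\zeta,E_T)\}}{1+|\zeta|}.$$

**Lemma 3.1.** Let $t\in J$, $\zeta\notin E_T$ and $\lambda=g_t(\zeta)$. Every derivative, of order zero or more, of $\lambda$ in $(t,\zeta)$ or of $\zeta$ in $(t,\lambda)$ is $O(\delta(\zeta)^{-k})$ for some $k$, uniformly in $t$.

**Proof.** Let $\mu=(1-nt\zeta^n)^{1/n}=(1+nt\lambda^n)^{-1/n}$, so that $\lambda=\zeta/\mu$. By induction, all these derivatives are polynomials in $t,\zeta,\mu,\mu^{-1}$. Both $\zeta$ and $\mu$ are $O(\delta^{-1})$. For $t\ne0$ the roots $\zeta_1,\dots,\zeta_n$ of $1-nt\zeta^n$ lie in $E_T$, so
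$$|\mu|^n=\prod_j\frac{|\zeta-\zeta_j|}{|\zeta_j|}\ge\prod_j\frac{|\zeta-\zeta_j|}{|\zeta|+|\zeta-\zeta_j|}\ge\delta^n.\qquad\square$$

Let $\mathcal F$ be the set of $h\in\mathcal S(\mathbb C)$ that are flat on $E_T$ and satisfy
$$\sup\{|\operatorname{Im}g_t(\zeta)|:\ t\in J,\ h(\zeta)\ne0\}<\infty.\tag{3.1}$$
By Taylor's formula, a smooth function is Schwartz and flat on $E_T$ exactly when it and all its derivatives are $O(\delta^k)$ for every $k$. The space $\mathcal F$ contains $C_c^\infty(\mathbb C\setminus E_T)$. It is closed under differentiation and under multiplication by bounded smooth functions with bounded derivatives.

**Lemma 3.2.** If $b\in\mathcal S(\mathbb R)$ vanishes on $E_T\cap\mathbb R$, it has an extension $\beta_0\in\mathcal F$ with $\bar\partial\beta_0$ flat on $\mathbb R$.

**Proof.** Take $\kappa\in C_c^\infty(-1,1)$ equal to $1$ near $0$. If the constants $c_k$ increase fast enough, Borel's series
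$$h(s+iy)=\sum_{k\ge0}\frac{(iy)^k}{k!}\,b^{(k)}(s)\,\kappa(c_ky)$$
converges in $\mathcal S(\mathbb C)$, and $\bar\partial h$ is flat on $\mathbb R$. For large $c_0$, the support of $h$ lies in a strip that misses the non-real rays of $E_T$. Thus $h$ is flat on $E_T$.

Set $\beta_0=0$ on $E_T$ and $\beta_0=h\,\kappa(\omega)$ elsewhere, where
$$\omega(\zeta)=\int_J\big(\partial_t\operatorname{Im}g_t(\zeta)\big)^2dt.$$
By Lemma 3.1, $\beta_0$ is Schwartz and flat on $E_T$. It equals $h$ near $\mathbb R\setminus E_T$. Where $\beta_0\neq0$, the Cauchy-Schwarz inequality gives $|\operatorname{Im}g_t(\zeta)|\le c_0^{-1}+|T|^{1/2}$. This is (3.1). □

The next lemma encodes all the scattering data in two smooth functions $w,\tilde w$. The matrix $S$ will control the solution at $x=+\infty$.

**Lemma 3.3.** Let $Q_0\in\mathcal S$ be $T$-admissible. There is a fundamental solution $L=(L_1,L_2)$ of $\Phi_x=U\Phi$, smooth in $\lambda\in\mathbb C$ and of determinant one, with the following properties.

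1. There are $\beta,\tilde\beta\in\mathcal F$ such that
$$L_2=\psi,\quad\phi=aL_1+\beta\psi\ \text{ on }\overline{\mathbb C_+};\qquad L_1=\tilde\psi,\quad\tilde\phi=\tilde\beta\tilde\psi+\tilde aL_2\ \text{ on }\overline{\mathbb C_-}.$$
2. $\bar\partial L=LW$, where $W=\begin{pmatrix}0&\tilde w\\w&0\end{pmatrix}$ and $w,\tilde w\in\mathcal F$. Moreover $w=0$ on $\overline{\mathbb C_-}$ and $\tilde w=0$ on $\overline{\mathbb C_+}$.
3. There is a matrix $S(\lambda)$ of determinant one, with the entries of $S-I$ in $\mathcal F$, such that
$$W^\sharp=S^{-1}WS+S^{-1}\bar\partial S$$
is upper triangular on $\overline{\mathbb C_+}$ and lower triangular on $\overline{\mathbb C_-}$.

**Proof.** Extend $b,\tilde b$ to $\beta_0,\tilde\beta_0$ by Lemma 3.2. Choose $\eta\in C_c^\infty(\mathbb C\setminus E_T)$ equal to $1$ near $Z$, and let $K=\operatorname{supp}\eta$.

We use a gluing rule. Suppose a continuous function is smooth on each closed half-plane and its $\bar\partial$-derivative is flat on $\mathbb R$ from both sides. Then it is smooth on $\mathbb C$, because its normal derivatives on $\mathbb R$ are determined by its tangential ones.

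*Construction of $L_1$.* Let $y(\lambda)$ be a smooth extension of $\tilde\psi(0,\lambda)$ from $\overline{\mathbb C_-}$ to $\mathbb C$. On $\overline{\mathbb C_+}$ put
$$\psi^\perp=(\bar\psi_2,-\bar\psi_1)^{\mathsf T}/|\psi|^2\quad\text{at }x=0,$$
so that $\det(\psi^\perp,\psi(0,\lambda))=1$. The function $1-\det(y,\psi(0,\lambda))$ vanishes on $\mathbb R$ and its $\bar\partial$-derivative is flat there, so it is itself flat on $\mathbb R$. Let $\chi$ be the solution of $\Phi_x=U\Phi$ with
$$\chi(0,\lambda)=y+\big(1-\det(y,\psi(0,\lambda))\big)\psi^\perp.$$
Define $L_1=\tilde\psi$ on $\overline{\mathbb C_-}$ and
$$L_1=\eta\chi+(1-\eta)\frac{\phi-\beta_0\psi}{a}\quad\text{on }\overline{\mathbb C_+}.$$
Both $\chi$ and, away from $Z$, $(\phi-\beta_0\psi)/a$ join $\tilde\psi$ smoothly by the gluing rule. Hence $L_1$ is smooth, and $\det(L_1,\psi)=1$ on $\overline{\mathbb C_+}$.

*The other columns.* The same construction extends $\psi,\phi,\tilde\phi$ to smooth solutions $L_2,R_1,R_2$ such that $L$ and $R=(R_1,R_2)$ have determinant one. Outside $K$ the extensions are
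$$L_2=\frac{\tilde\phi-\tilde\beta_0\tilde\psi}{\tilde a},\quad R_1=\frac{\tilde\psi+\beta_0\tilde\phi}{\tilde a}\quad\text{on }\overline{\mathbb C_-},\qquad R_2=\frac{\psi+\tilde\beta_0\phi}{a}\quad\text{on }\overline{\mathbb C_+}.$$
The matrix $S_0=L^{-1}R$ is smooth and independent of $x$. Write $\alpha=(S_0)_{11}$. Outside $K$,
$$S_0=\begin{pmatrix}\alpha&\tilde\beta_0\\ \beta_0&*\end{pmatrix},\qquad \alpha=a\ \text{ on }\overline{\mathbb C_+},\qquad\alpha=\frac{1+\beta_0\tilde\beta_0}{\tilde a}\ \text{ on }\overline{\mathbb C_-}.$$
Property 1 follows with $\beta=(S_0)_{21}$ and $\tilde\beta=(S_0)_{12}$.

*Property 2.* The matrix $W=L^{-1}\bar\partial L$ is smooth, trace-free and independent of $x$. Its second column vanishes on $\overline{\mathbb C_+}$ and its first on $\overline{\mathbb C_-}$. Applying $\bar\partial$ to property 1 gives
$$aw=-\bar\partial\beta\ \text{ on }\overline{\mathbb C_+},\qquad\tilde a\tilde w=-\bar\partial\tilde\beta\ \text{ on }\overline{\mathbb C_-}.\tag{3.2}$$
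Since $a,\tilde a$ are bounded away from zero outside $K$, we get $w,\tilde w\in\mathcal F$.

*Property 3.* The function $\alpha$ has bounded derivatives, tends to $1$ at infinity and has no zero on $E_T$. In the coordinate $1/\lambda$, the set $E_T\cup\{\infty\}$ is compact and star-shaped. So $\alpha$ has a logarithm on a neighbourhood of this set. Cutting it off gives a bounded smooth $\ell$, with bounded derivatives, such that $e^\ell=\alpha$ outside a compact set $K'$ with $K\subset K'\subset\mathbb C\setminus E_T$.

Put $S=S_0e^{-\ell\sigma_3}$. Outside $K'$,
$$S=\begin{pmatrix}1&\alpha\tilde\beta_0\\ \beta_0/\alpha&1+\beta_0\tilde\beta_0\end{pmatrix},$$
so the entries of $S-I$ lie in $\mathcal F$. Finally, $W^\sharp=(LS)^{-1}\bar\partial(LS)$. The first column of $LS$ is $e^{-\ell}\phi$ on $\overline{\mathbb C_+}$, and the second is $e^{\ell}\tilde\phi$ on $\overline{\mathbb C_-}$. This gives the stated triangularity. □

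### 3.2 GLM equation

For a trace-free matrix $X$ with entries in $\mathcal S(\mathbb C)$, consider the problem of finding a continuous $m$ with
$$\bar\partial m=mX,\qquad m\to I\quad(\lambda\to\infty).\tag{3.3}$$
It is equivalent to $m=I+\mathcal K_Xm$, where
$$\mathcal K_Xm=\bar\partial^{-1}(mX),\qquad \bar\partial^{-1}h(\lambda)=\frac1\pi\int\frac{h(z)}{\lambda-z}\,d^2z.$$
Call $X$ *regular* if $h=\mathcal K_Xh$ has no nonzero bounded continuous row solution.

**Lemma 3.4.** Problem (3.3) is solvable if and only if $X$ is regular. The solution is then unique, $\det m=1$, and
$$m=I+\frac{m_1}\lambda+o(\lambda^{-1}),\qquad m_1=\frac1\pi\int mX\,d^2\lambda.$$
The regular $X$ form an open set. On it, $(1-\mathcal K_X)^{-1}$ depends smoothly on $X$ as an operator on each space $C_b^k(\mathbb C)$ of functions with bounded continuous derivatives up to order $k$.

**Proof.** The operator $\bar\partial^{-1}$ commutes with derivatives. It maps functions bounded by $(1+|z|)^{-3}$ to an equicontinuous family that tends to zero uniformly at infinity. So $\mathcal K_X$ is compact on $C_b^k$, and it depends linearly and continuously on $X$. The Fredholm alternative gives existence, uniqueness, openness and smooth dependence for regular $X$.

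Conversely, if $m$ solves (3.3), then $\det m$ is entire and hence equals $1$. If $h=\mathcal K_Xh$, then $hm^{-1}$ is entire and tends to zero, so $h=0$. The expansion follows from $\lambda\bar\partial^{-1}h=\frac1\pi\int h\,d^2z+\bar\partial^{-1}(zh)$. □

Now let $w,\tilde w\in\mathcal S(\mathbb C)$ be supported in a horizontal strip, with $w=0$ on $\overline{\mathbb C_-}$ and $\tilde w=0$ on $\overline{\mathbb C_+}$. Put
$$X=\begin{pmatrix}0&\tilde we^{2i\lambda x}\\ we^{-2i\lambda x}&0\end{pmatrix},\quad F(x)=\frac{2i}\pi\int we^{-2i\lambda x}d^2\lambda,\quad\tilde F(x)=-\frac{2i}\pi\int\tilde we^{2i\lambda x}d^2\lambda.\tag{3.4}$$
The functions $w,\tilde w$ are flat on $\mathbb R$, and $y^ke^{-2|x|y}=O(|x|^{-k})$ uniformly for $y\ge0$. Therefore
$$\partial_x^jX=O(|x|^{-k})\ \text{ in }\mathcal S(\mathbb C)\text{ as }x\to-\infty,\quad\text{for all }j,k.\tag{3.5}$$
In particular $F,\tilde F$ decrease rapidly at $-\infty$. The operators $H,\tilde H$ on $L^2(0,\infty)$ with kernels $F(x-s-s')$ and $\tilde F(x-s-s')$ are thus Hilbert-Schmidt. Define
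$$\tau=\det(1-H\tilde H).$$

**Lemma 3.5.** The matrix $X$ in (3.4) is regular if and only if $\tau\neq0$. In that case the entries of $Q=i[m_1,\sigma_3]$ are
$$q=\big[(1-\tilde HH)^{-1}\tilde F(x-\cdot)\big](0),\qquad r=\big[(1-H\tilde H)^{-1}F(x-\cdot)\big](0).\tag{3.6}$$

**Proof.** Let a bounded continuous row $h$ satisfy $h=(c_1,c_2)+\mathcal K_Xh$ with constants $c_1,c_2$. For $s\ge0$ put
$$k_1(s)=\frac{2i}\pi\int h_2we^{-2iz(x-s)}d^2z,\qquad k_2(s)=-\frac{2i}\pi\int h_1\tilde we^{2iz(x-s)}d^2z.$$
These functions decrease rapidly. Since
$$\frac1{\lambda-z}=\pm2i\int_0^\infty e^{\mp2i(\lambda-z)s}ds\qquad\text{for }\pm\operatorname{Im}(z-\lambda)>0,$$
we have
$$h_1=c_1+\int_0^\infty k_1e^{-2i\lambda s}ds\ \text{ on }\mathbb C_-,\qquad h_2=c_2+\int_0^\infty k_2e^{2i\lambda s}ds\ \text{ on }\mathbb C_+.\tag{3.7}$$
Substituting this into the definition of $k_1,k_2$ gives the GLM equations
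$$k_1=c_2F(x-\cdot)+Hk_2,\qquad k_2=c_1\tilde F(x-\cdot)+\tilde Hk_1.\tag{3.8}$$

Conversely, an $L^2$ solution of (3.8) is continuous and rapidly decreasing. The values (3.7) determine $hX$, and then $h=(c_1,c_2)+\bar\partial^{-1}(hX)$ defines $h$ on $\mathbb C$. By (3.8), this $h$ agrees with (3.7).

The two problems are therefore in bijection, and the case $c_1=c_2=0$ proves the first claim. Finally, $q=-2i(m_1)_{12}$ equals $k_2(0)$ for the first row of $m$, and $r=2i(m_1)_{21}$ equals $k_1(0)$ for the second. □

### 3.3 The time dependence of the scattering data

The transport law (3.9) below is of the type found in [3,5]. We need its consequence on escaping trajectories.

**Theorem 3.1.** Let $Q$ be a Schwartz solution on $J$, and let $D=\partial_t+\lambda^{n+1}\partial_\lambda$. Then
$$D\psi=V\psi,\quad D\tilde\psi=V\tilde\psi,\quad D\phi=(V-p)\phi,\quad D\tilde\phi=(V+p)\tilde\phi,$$
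$$Da=-pa,\quad Db=-pb,\quad D\tilde a=p\tilde a,\quad D\tilde b=p\tilde b.\tag{3.9}$$
Moreover, $Q(t_0)$ is $(t_1-t_0)$-admissible for all $t_0,t_1\in J$.

**Proof.** By (2.3), $y=D\psi-V\psi$ solves $y_x=Uy$. By (J3) and the normalization of $V$, we have $e^{i\lambda x}y\to0$ as $x\to-\infty$. The constant $\det(y,\psi)$ therefore vanishes. So $y$ is a constant multiple of $\psi$, and the limit shows that $y=0$. The other three Jost solutions are treated in the same way, using (2.4) at $+\infty$. Taking Wronskians gives (3.9).

Let $\zeta\in E_{t_1-t_0}\cap\overline{\mathbb C_+}$. The trajectory $\lambda(t)=g_{t-t_0}(\zeta)$ tends to infinity as $t\to t_0+1/(n\zeta^n)$, and this time lies in $J$. By (J2), $a(\lambda(t),t)\to1$. Since $a$ satisfies a linear homogeneous equation along the trajectory, $a(\zeta,t_0)\ne0$.

If $\zeta$ is real, then $b/a$ is constant along the trajectory and tends to zero. Hence $b(\zeta,t_0)=0$. The same argument applies to $\tilde a$ and $\tilde b$. □

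For the converse we transport the data of Lemma 3.3. For $h\in\mathcal F$, $t\in J$ and $\lambda=g_t(\zeta)$, put
$$h_{(t)}(\lambda)=h(\zeta),\qquad h^t(\lambda)=h(\zeta)\,\overline{\partial\zeta/\partial\lambda},$$
and set both functions equal to zero on $E_{-t}$.

**Lemma 3.6.** The maps $t\mapsto h_{(t)}$ and $t\mapsto h^t$ belong to $C^\infty(J;\mathcal S(\mathbb C))$, with supports in a fixed horizontal strip. With $\mathcal D=\partial_t+\lambda^{n+1}\partial_\lambda+\bar\lambda^{n+1}\bar\partial$,
$$\bar\partial h_{(t)}=(\bar\partial h)^t,\qquad \mathcal Dh^t+(n+1)\bar\lambda^nh^t=0.\tag{3.10}$$

**Proof.** Consider the relatively open set $\{(t,\lambda)\in J\times\mathbb C:\lambda\notin E_{-t}\}$. By Lemma 3.1, any derivative of either function, multiplied by any power of $|\lambda|$, is $O(\delta(\zeta)^k)$ there for every $k$.

Suppose $(t,\lambda)\to(t_0,\lambda_0)$ with $\lambda_0\in E_{-t_0}$. Then $1-nt\zeta^n=(1+nt\lambda^n)^{-1}$ tends to a negative number or to infinity, so $\delta(\zeta)\to0$. All derivatives thus tend to zero at the boundary of the set. The extension by zero is therefore smooth, with uniform Schwartz bounds.

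The strip property is (3.1). The identities (3.10) follow from the chain rule, $\mathcal D\zeta=0$ and $\mathcal D\zeta_\lambda=-(n+1)\lambda^n\zeta_\lambda$. □

### 3.4 General solutions of the hierarchy

For $T$-admissible $Q_0$, take any $w,\tilde w$ supplied by Lemma 3.3. Form $X(x,t)$, $F$, $\tilde F$ and $\tau(x,t)$ from $w^t,\tilde w^t$ as in Section 3.2. A change of variables gives
$$F(x,t)=\frac{2i}\pi\int w\,g_t'\,e^{-2ixg_t}\,d^2\zeta,\qquad\tilde F(x,t)=-\frac{2i}\pi\int\tilde w\,g_t'\,e^{2ixg_t}\,d^2\zeta.\tag{3.11}$$

**Theorem 3.2.** Let $n\ge1$ and $Q_0\in\mathcal S$. A Schwartz solution on $J$ with $Q(0)=Q_0$ exists if and only if

* **(A)** $Q_0$ is $T$-admissible, and
* **(B)** $\tau(x,t)\neq0$ on $\mathbb R\times J$.

The solution is unique and belongs to $C^\infty(J;\mathcal S)$. It is given by (3.6) and (3.11), and its TD potentials by (2.5). If only (A) is assumed, a solution exists for all $t\in J$ sufficiently close to $0$.

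**Proof.** In Steps 1 and 2 we assume (A). Wherever $X(x,t)$ is regular, let $m$ solve (3.3) and put $Q=i[m_1,\sigma_3]$.

*Step 1: behaviour for large $|x|$.* By Lemma 3.6, $X$ is a smooth function of $(x,t)$ with values in $\mathcal S(\mathbb C)$. The estimate (3.5) holds uniformly in $t$, also for $t$-derivatives. Hence $X$ is regular for all $t\in J$ when $x$ is large and negative. As $x\to-\infty$, the functions $m-I$ and $Q$ decrease rapidly with all their derivatives.

For the other end put
$$\hat S=e^{i\lambda x\sigma_3}\big(I+(S-I)_{(t)}\big)e^{-i\lambda x\sigma_3},\qquad X^\sharp=e^{i\lambda x\sigma_3}(W^\sharp)^te^{-i\lambda x\sigma_3}.$$
By (3.10), $X^\sharp=\hat S^{-1}X\hat S+\hat S^{-1}\bar\partial\hat S$. So $m$ solves (3.3) for $X$ exactly when $m^\sharp=m\hat S$ solves it for $X^\sharp$. Since $\hat S-I$ is Schwartz in $\lambda$, we have $m_1^\sharp=m_1$.

The diagonal part $X^\infty$ of $X^\sharp$ is independent of $x$. It is regular, because $m^\infty=\exp(\bar\partial^{-1}X^\infty)$ solves the corresponding problem. By property 3 of Lemma 3.3, the off-diagonal part of $X^\sharp$ satisfies (3.5) as $x\to+\infty$, again with $t$-derivatives. Since $J$ is compact, $X^\sharp$ and $X$ are regular for all $t\in J$ when $x$ is large. Moreover,
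$$m^\sharp-m^\infty=(1-\mathcal K_{X^\sharp})^{-1}\mathcal K_{X^\sharp-X^\infty}\,m^\infty$$
decreases rapidly with all its derivatives. As $m^\infty$ and $X^\infty$ are diagonal, $Q=i[m^\sharp_1,\sigma_3]$ decreases rapidly at $+\infty$ with all its derivatives.

*Step 2: existence.* At $t=0$, Lemma 3.3 and (J1) show that $Le^{-i\lambda x\sigma_3}$ solves (3.3). So $X(x,0)$ is regular for every $x$. By Step 1, openness and compactness, $X(x,t)$ is regular for all $x$ when $t\in J$ is small. Under (B) it is regular on all of $\mathbb R\times J$. On either time interval, Step 1 shows that $Q$ is smooth in $t$ with values in $\mathcal S$.

Put $\Phi=me^{i\lambda x\sigma_3}$, so that $\bar\partial\Phi=\Phi W^t$. The matrix $\Phi_x$ satisfies the same equation. So does $\mathcal D\Phi$, by (3.10) and $[\bar\partial,\mathcal D]=(n+1)\bar\lambda^n\bar\partial$. Hence
$$\Phi_x\Phi^{-1}=m_xm^{-1}+i\lambda m\sigma_3m^{-1},$$
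$$V:=(\mathcal D\Phi)\Phi^{-1}=(\mathcal Dm)m^{-1}+ix\lambda^{n+1}m\sigma_3m^{-1}$$
are entire in $\lambda$.

The first is $i\lambda\sigma_3+Q+o(1)$ at infinity, so it equals $U$. The second is trace-free and $O(|\lambda|^{n+1})$, so it is a polynomial. By Step 1, $V-ix\lambda^{n+1}\sigma_3\to0$ as $x\to-\infty$. Since $\mathcal D$ commutes with $\partial_x$, equation (2.3) follows. At $t=0$ we have $\Phi=L$, so $Q(0)=Q_0$.

*Step 3: necessity and uniqueness.* Now let $Q$ be any Schwartz solution on $J$ with $Q(0)=Q_0$. Theorem 3.1 gives (A). Fix $x$ and $t\in J$. For $\zeta\notin E_t$ solve
$$\partial_sY=V(x,s,g_s(\zeta))\,Y,\qquad Y|_{s=0}=I,$$
and define $\Phi(x,g_t(\zeta))=Y|_{s=t}\,L(x,\zeta)$. Since $Y$ is holomorphic in $\zeta$, we have $\bar\partial\Phi=\Phi W^t$ outside $E_{-t}$.

Let $\lambda=g_t(\zeta)$ with $\zeta\notin Z$. Theorem 3.1 and property 1 of Lemma 3.3 give
$$\Phi=\Big(\frac\phi a-\frac{\beta(\zeta)}{a(\zeta,0)}\psi,\ \psi\Big)\ \text{ on }\overline{\mathbb C_+},\qquad\Phi=\Big(\tilde\psi,\ \frac{\tilde\phi}{\tilde a}-\frac{\tilde\beta(\zeta)}{\tilde a(\zeta,0)}\tilde\psi\Big)\ \text{ on }\overline{\mathbb C_-}.\tag{3.12}$$
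Here the quantities without arguments belong to $Q(t)$ and are evaluated at $\lambda$.

By Theorem 3.1, $Q(t)$ is $(-t)$-admissible. Thus $a,\tilde a$ do not vanish on $E_{-t}$, and $(\phi/a,\psi)=(\tilde\psi,\tilde\phi/\tilde a)$ at its real points. By Lemma 3.6, the terms containing $\beta,\tilde\beta$ are supported in a strip and tend to zero at $E_{-t}$ and at infinity. Consequently $m=\Phi e^{-i\lambda x\sigma_3}$ extends continuously to $\mathbb C$ and tends to $I$.

The function $m-\bar\partial^{-1}(mX)$ is continuous on $\mathbb C$ and holomorphic off finitely many rays. By Morera's theorem it is entire, so it equals $I$. Hence $m$ solves (3.3), and (B) follows from Lemmas 3.4 and 3.5. By (3.12), $\Phi_x=(i\lambda\sigma_3+Q(t))\Phi$. Therefore $Q$ is the solution constructed in Step 2. □

For generic spectra the kernels take a familiar form.

**Corollary 3.1.** Let $Q_0$ be $T$-admissible, and let $Z$ consist of finitely many simple non-real zeros $\lambda_j$ of $a$ and $\tilde\lambda_k$ of $\tilde a$. Write $\phi=b_j\psi$ at $\lambda_j$ and $\tilde\phi=\tilde b_k\tilde\psi$ at $\tilde\lambda_k$. Then
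$$F=-\frac1\pi\int_{\mathbb R\setminus E_T}\frac ba\,g_t'\,e^{-2ixg_t}d\zeta+2i\sum_jc_j(t)e^{-2ixg_t(\lambda_j)},$$
$$\tilde F=-\frac1\pi\int_{\mathbb R\setminus E_T}\frac{\tilde b}{\tilde a}\,g_t'\,e^{2ixg_t}d\zeta-2i\sum_k\tilde c_k(t)e^{2ixg_t(\tilde\lambda_k)},$$
where $c_j(t)=b_jg_t'(\lambda_j)/a'(\lambda_j)$ and $\tilde c_k(t)=\tilde b_kg_t'(\tilde\lambda_k)/\tilde a'(\tilde\lambda_k)$.

**Proof.** Property 1 of Lemma 3.3 gives $\beta=b$ on $\mathbb R$ and $\beta(\lambda_j)=b_j$, and likewise for $\tilde\beta$. Insert (3.2) in (3.11). Then apply Stokes' theorem in each half-plane, with small discs about the zeros removed. The integrands are flat on $E_T$ and decrease rapidly, so only $\mathbb R$ and the small circles contribute. □

The evolution of $c_j,\tilde c_k$ agrees with [11, Theorems 3.1 and 3.2].

The hierarchy has two real reductions $r=\epsilon\bar q$: defocusing for $\epsilon=1$ and focusing for $\epsilon=-1$. In both, $u$ is purely imaginary and $v^2=\epsilon|q|^2$. Recall that $|a|^2-\epsilon|b|^2=1$ on $\mathbb R$, and that $Z=\emptyset$ when $\epsilon=1$ [17].

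**Theorem 3.3.** If $r_0=\epsilon\bar q_0\in\mathcal S$, then a Schwartz solution on $J$ exists if and only if $Q_0$ is $T$-admissible. The solution satisfies $r=\epsilon\bar q$.

**Proof.** We show that (A) implies (B). Let $\Sigma=\begin{pmatrix}0&1\\ \epsilon&0\end{pmatrix}$. The involution $\Phi(\lambda)\mapsto\Sigma\overline{\Phi(\bar\lambda)}\Sigma^{-1}$ preserves the spectral problem and fixes both Jost matrices. In Lemma 3.3 we may therefore take $\eta$ real with $\eta(\bar\lambda)=\eta(\lambda)$, and
$$\tilde\beta_0(\lambda)=\epsilon\overline{\beta_0(\bar\lambda)},\qquad L_2(\lambda)=\epsilon\Sigma\overline{L_1(\bar\lambda)}.$$
Then $\tilde w(\lambda)=\epsilon\overline{w(\bar\lambda)}$, so $\tilde F=\epsilon\bar F$ and $\tau=\det(1-\epsilon HH^*)$.

If $\epsilon=-1$, then $\tau\ge1$. If $\epsilon=1$, Corollary 3.1 shows that convolution with $F$ has the Fourier multiplier $-(b/a)\circ g_{-t}$, extended by zero. Hence $\|H\|\le\sup|b/a|<1$ and $\tau>0$. Finally, (3.6) gives $r=\epsilon\bar q$. □

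## 4 Lifespan and soliton-like solutions

We first describe the data that can be evolved at all.

**Corollary 4.1.** Let $n\ge1$ and $Q_0\in\mathcal S$.

1. A Schwartz solution exists on some $[0,T]$, $T>0$, if and only if $b$ and $\tilde b$ vanish for all large positive $\lambda$ ($n$ odd), or have compact support ($n$ even).
2. If $Q_0$ decays exponentially, this happens if and only if $b\equiv\tilde b\equiv0$.
3. The data with such a solution form a meagre subset of $\mathcal S$.
4. If $n$ is even, every $Q_0$ has a Schwartz solution on some $[T,0]$, $T<0$.

**Proof.** Since $Z$ is compact, $Z\cap E_T=\emptyset$ for small $|T|$. Theorem 3.2 then gives statement 1. It also gives statement 4, because $E_T\cap\mathbb R=\emptyset$ for even $n$ and $T<0$. Under exponential decay $b,\tilde b$ are analytic near $\mathbb R$, which gives statement 2.

For statement 3, it suffices to show that each closed set $\{Q_0:\ b=0\text{ on }[k,\infty)\}$ has empty interior. Compactly supported data with $r_0\not\equiv0$ are dense. For such a datum choose $\lambda>k$ with $\int r_0e^{2i\lambda x}dx\neq0$. The function $s\mapsto b(\lambda;sQ_0)$ is entire, and its derivative at $0$ is minus this integral. It is therefore nonzero for some $s$ arbitrarily close to $1$. □

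For $u_0=0$ we have $q_0=r_0=v_0$ and $b(0)=-\sinh\int v_0\,dx$. Statement 2 thus excludes the Gaussian mentioned in the Introduction.

In the real reductions define, with $\inf\emptyset=\infty$,
$$T_c=\inf\Big\{\frac1{n\lambda^n}:\lambda\in\mathbb R,\ \lambda^n>0,\ b(\lambda)\ne0\Big\},\qquad T_d=\inf\Big\{\frac1{n\lambda^n}:\lambda\in Z,\ \lambda^n>0\Big\}.$$

**Theorem 4.1.** Let $r_0=\epsilon\bar q_0\in\mathcal S$.

1. If $T_c<T_d$, the maximal forward interval of existence is the closed interval $[0,T_c]$. When $T_c>0$, the solution is smooth with values in $\mathcal S$ up to and including $T_c$, but has no Schwartz continuation.
2. If $T_d\le T_c$, the maximal forward interval is $[0,T_d)$. If also $T_d<\infty$, then $\epsilon=-1$, $n\ge3$, and
$$\int_{\mathbb R}|v|^2dx=4\Big(\sum_{nT_d\lambda_j^n=1}\operatorname{Im}\lambda_j\Big)\Big(1-\frac t{T_d}\Big)^{-1/n}+O(1)\qquad(t\uparrow T_d).\tag{4.1}$$
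Here $\lambda_j$ are the zeros of $a(\cdot,0)$ in $\mathbb C_+$, counted with multiplicity, and the sum is positive.

**Proof.** The set $\{b\ne0\}$ is open, so the infimum $T_c$ is not attained. The set $Z$ is compact, so $T_d$ is attained when finite. Hence, for $T>0$, admissibility means $T\le T_c$ and $T<T_d$. Theorem 3.3 gives both intervals.

Suppose $T_d\le T_c$ and $T_d<\infty$. Then $Z\ne\emptyset$, so $\epsilon=-1$. At a real zero of $a$ we have $|b|=1$, so $T_d$ cannot be attained there. It is thus attained at a non-real point with $\lambda^n>0$, which requires $n\ge3$.

Since $|a|\le1$ on $\overline{\mathbb C_+}$ and $a\to1$, the canonical factorization of bounded holomorphic functions gives
$$-\log|a(\lambda,t)|=\sum_j\log\left|\frac{\lambda-\overline{g_t(\lambda_j)}}{\lambda-g_t(\lambda_j)}\right|+\frac1\pi\int\frac{\operatorname{Im}\lambda}{|\lambda-s|^2}\,d\nu_t(s).\tag{4.2}$$
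Here Theorem 3.1 identifies the zeros at time $t$. The measure $\nu_t$ is finite and nonnegative, and it equals $-\log|a|\,ds$ away from the real zeros. Compare (4.2) with the standard expansion $a(iy)=1-\|q\|_2^2/(2y)+O(y^{-2})$. This yields
$$\|q(t)\|_2^2=4\sum_j\operatorname{Im}g_t(\lambda_j)+\frac2\pi\nu_t(\mathbb R).$$

To find $\nu_t$, let $\Theta\in C_c^\infty(\mathbb C\setminus E_{-t})$ vanish on $\mathbb R$. With $y=\operatorname{Im}\lambda$, Green's formula and (4.2) give
$$\int_{\mathbb C_+}\log|a(\lambda,t)|\,\nabla^2\Theta\,d^2\lambda=2\pi\sum_j\Theta(g_t(\lambda_j))+\int\Theta_y\,d\nu_t.$$
By (3.9), $a(g_t(\zeta),t)=e^{-P(\zeta)}a(\zeta,0)$ with $P$ holomorphic off $E_t$, and $b$ acquires the same factor. Since $|a|^2+|b|^2=1$, the harmonic function $\operatorname{Re}P$ vanishes on $\mathbb R\setminus E_t$. By conformal invariance, the left side therefore equals the same expression at time $0$ with test function $\Theta\circ g_t$.

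It follows that $\nu_t$ is the image of $g_t'\,\nu_0$ under $g_t$ outside $E_{-t}$. Neither $\nu_t$ on $E_{-t}$ nor $\nu_0$ on $E_t$ has mass, because $|a|=1$ at the real points of these sets. Thus
$$\int|v|^2dx=4\sum_j\operatorname{Im}g_t(\lambda_j)+\frac2\pi\int g_t'\,d\nu_0.$$

The zeros with $nT_d\lambda_j^n=1$ satisfy $g_t(\lambda_j)=\lambda_j(1-t/T_d)^{-1/n}$ and give the main term of (4.1). They are isolated, so the other zeros form a compact set disjoint from $E_{T_d}$. On that set $\operatorname{Im}g_t(\lambda)=O(\operatorname{Im}\lambda)$ uniformly in $t$, and $\sum\operatorname{Im}\lambda_j<\infty$.

It remains to bound the integral. Near the real zeros, $g_t'$ is bounded. Elsewhere $d\nu_0=-\frac12\log(1-|b|^2)\,ds$. With $\delta$ formed from $E_{T_d}$, this density is $O(\delta^k)$ for every $k$, while $g_t'\le\delta^{-n-1}$. This proves (4.1). □

Every value $T_c\in(0,\infty)$ occurs in case 1. Indeed, the defocusing map $q\mapsto b/a$ takes $\mathcal S$ onto $\{\rho\in\mathcal S:\sup|\rho|<1\}$ [17,18], and we may choose $\rho$ with support $[0,(nT_c)^{-1/n}]$.

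**Example 4.1.** Let $u_0=0$ and $v_0=i\gamma\operatorname{sech}x$ with $\gamma>0$. By [19], $|b|=|\sin\pi\gamma|/\cosh\pi\lambda$. For integer $\gamma$, the zeros of $a$ are $i(k-\frac12)$, $1\le k\le\gamma$. A forward Schwartz solution therefore exists exactly when $\gamma$ is an integer. It is global if $4\nmid n$. If $4\mid n$, it blows up according to (4.1) at $T_d=n^{-1}(\gamma-\frac12)^{-n}$.

**Example 4.2.** Take reflectionless data with one pair of simple zeros and no reduction. Denote the zeros at time $t$ by $\lambda_1(t),\tilde\lambda_1(t)$, and put $\Delta=\lambda_1-\tilde\lambda_1$. The operators $H,\tilde H$ have rank one, so
$$\tau=1+\frac{F\tilde F}{4\Delta^2},\qquad q=\frac{\tilde F}\tau,\qquad r=\frac F\tau.$$
Both TD potentials are explicit:
$$u=-\frac i2(\lambda_1+\tilde\lambda_1),\qquad v=\pm\Delta\operatorname{sech}(\xi_0-i\Delta x),\qquad e^{2\xi_0}=\frac{c_1(t)\tilde c_1(t)}{\Delta^2}.\tag{4.3}$$
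This corrects the amplitude of the one-soliton formula in [11]. For $n=1$, $\xi_0$ is constant, and (4.3) can be checked directly in (2.2) using $v_{xx}/v=2v^2-\Delta^2$ and $(v_x/v)_x=v^2$.

The example also shows that (B) cannot be dropped for unreduced data. Take $n=1$, $\lambda_1(0)=i$, $\tilde\lambda_1(0)=-2i$ and $\xi_0=3\pi/2$. Then (A) holds for every $T$, and
$$\xi_0-i\Delta x=\frac{3\pi}2+\frac{3x}{1+it+2t^2}.$$
This equals $i\pi(k+\frac12)$ for some real $x$ exactly when $(2k+1)(1+2t^2)=3t$. The solution is therefore Schwartz on $[0,\frac12)$ and has a pole at $t=\frac12$, $x=-5\pi/6$.

## 5 Conclusion

We have characterized the Schwartz data for which each non-isospectral TD or AKNS flow can be solved, proved uniqueness, and reconstructed the solution without any genericity assumption on the spectrum. In the real reductions, the lifespan is determined by the first time scattering data reach $\lambda=\infty$. Escaping reflection ends the solution without a singularity, while an escaping eigenvalue causes the blow-up (4.1).

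These results concern the class of Definition 2.1, in which $u$ may be singular at zeros of $v$. We have not studied whether the excluded data have solutions in a larger class, for instance with a singularity at $x=0$, where the highest-order coefficient vanishes.
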